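\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Propagation of chaos and the porous medium limit\\ in the rescaled BDG swarm model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
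In the biased BDG process, two particles with close directions of motion adopt their mean direction, up to independent errors. Carlen, Chatelin, Degond and Wennberg formally derived the kinetic hierarchy of this process at large time scale, when the noise $\eps\sigma$ and the interaction range $\eps\tau$ vanish as the number $N$ of particles grows. We prove this limit without a priori bounds, for arbitrary initial data, whenever $\sigma>\tau$, $\eps\to0$ and $N\eps\to\infty$. The kernels may be Gaussian, or have any common bounded unimodal shape, or more generally satisfy a coupling condition. Chaos propagates uniformly in time, the limit solves the porous medium equation, and the invariant laws are chaotic. The convergence to the hierarchy is false in general if $\sigma<\tau$ or if $N\eps$ stays bounded. We also show that, for $\sigma\ne\tau$, the uniform state is the only stationary solution of the hierarchy.
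\end{abstract}

\section{Introduction}

Kinetic equations for swarms rest on the assumption that the individuals become independent when their number $N$ is large. Since the interactions are designed to produce consensus, this assumption needs a justification, especially over long times. A test case is the model of Bertin, Droz and Gr\'egoire (BDG) \cite{BDG}, in which two individuals replace their directions by their mean direction, each with an independent error. Carlen, Degond and Wennberg \cite{CDW} proved that it propagates chaos as long as each particle undergoes a bounded number of collisions.

Carlen, Chatelin, Degond and Wennberg \cite{CCDW} went beyond this time scale. They took a noise of size $\eps\sigma$, restricted the collisions to half-angles of size $\eps\tau$, and accelerated time by a factor of order $\eps^{-3}$. Their Theorem 4.1 says that, if all the marginals converge and stay bounded in $C^3$ as $N\to\infty$ and $\eps\to0$, then the limits solve a diffusive hierarchy with coefficient $\sigma^2-\tau^2$. As they point out, the result is formal because these bounds are not known. They left open whether chaos propagates, and whether the uniform state is the only stationary solution of the hierarchy. Their simulations, run with $\tau=10\sigma$ or without restriction on the angles, suggested that chaos is lost, as it is in their other model, `Choose the Leader' (CL).

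We prove the convergence to the hierarchy for $\sigma>\tau$, with no assumption on the solutions, in the whole range $\eps\to0$, $N\eps\to\infty$. This range includes the scaling $\eps=N^{-1/2}$ used in the simulations. The convergence is quantitative, and uniform in time and in the initial configuration. Hence chaos is never lost when $\sigma>\tau$, and even the invariant laws are chaotic. We need a hypothesis on the two kernels. It holds for all $\sigma>\tau$ when they have the same bounded unimodal shape, in particular in the Gaussian case. We then show that the hierarchy has a unique solution for $\sigma>\tau$, and a unique stationary solution for $\sigma\neq\tau$. For $\sigma<\tau$, there are chaotic $C^3$ data for which it has no solution at all.

The particle system is not reversible in general and its invariant law is not explicit. Moreover, the number $N\eps$ of neighbors of a particle may diverge arbitrarily slowly, while each particle collides about $\eps^{-2}$ times per unit time. The proof has two ingredients. The first is an H-theorem for the BDG collisions, which we establish directly for the occupation numbers of small cells. It closes the equation for the density, up to an error which is small only in $L^1$. The second is a truncated $H^{-1}$ distance, for which the limit equation is stable under such errors.

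The later work on the rescaled models of \cite{CCDW} that we know of, by Einav \cite{Einav} and by Einav and Jiang \cite{EJ}, concerns the CL process. Unscaled kinetic equations of BDG type are studied in \cite{CCDW2,DFR}. The porous medium equation has been derived from particles driven by repulsive forces by Oelschl\"ager \cite{Oel} and by Kim and Park \cite{KP}, who cover the same range of $\eps$ and use a gradient flow structure. Gess and Heydecker \cite{GH} derived it from a reversible zero-range process. Deducing local equilibrium from entropy production goes back to Guo, Papanicolaou and Varadhan \cite{GPV}. For the use of the $H^{-1}$ norm in hydrodynamic limits, see \cite{FS}. Our truncation is in the spirit of the Lipschitz truncation of Acerbi and Fusco \cite{AF}. H-theorems without detailed balance are known when the two-particle dynamics has a factorized invariant measure, see \cite{BB}. The BDG collisions have none in general, and our coupling condition replaces this property. It is an instance of the joint mixability studied by Wang and Wang \cite{WW}.

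Section \ref{sec_model} defines the model and section \ref{sec_hier} its kinetic hierarchy. The results are stated in section \ref{sec_limit}, and section \ref{sec_concl} lists what remains open. The two main theorems are proved in Appendices \ref{appA} and \ref{appB}.

\section{The particle model on the circle}
\label{sec_model}

We measure angles in turns, so that the circle is $\T=\R/\Z$. Let $\gamma$ and $\eta$ be even probability densities on $\R$, with finite variances $\sigma^2$ and $\tau^2$. They describe the noise and the collision rate respectively. We set
$$\kappa=\sigma^2-\tau^2 .$$
Let $\eps>0$ be small. Given a configuration $\Theta=(\theta_1,\dots,\theta_N)\in\T^N$, we write
$$\theta_i=m_{ij}+\eps z_{ij},\qquad \theta_j=m_{ij}-\eps z_{ij},\qquad |\eps z_{ij}|\le 1/4 .$$
Thus $m_{ij}=m_{ji}$ is the mean direction. For opposite directions, any measurable choice will do. A collision replaces $\theta_i$ and $\theta_j$ by $m_{ij}+\eps V$ and $m_{ij}+\eps V'$. Here $V$ and $V'$ are independent, and their density $\gamma_\eps$ is $\gamma$ conditioned on $|v|\le 1/(2\eps)$. We call $\Theta^{ij}$ the resulting configuration. The rescaled BDG process has the generator
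\begin{equation}
\cL\Phi(\Theta)=\frac{c_N N}{\eps^2}\cdot\frac1{2N^2\eps}\sum_{i\ne j}\eta(z_{ij})\,\E\big[\Phi(\Theta^{ij})-\Phi(\Theta)\big],
\qquad c_N=\frac{N}{(N-1)\bar\eta_\eps},
\label{gen}
\end{equation}
where $\bar\eta_\eps=\int_{|z|\le1/(4\eps)}\eta$. Up to the choice of units, this is the process of \cite[Theorem 4.1]{CCDW}, in the rescaled time. Its empirical measure is $\mu^N_t=\frac1N\sum_i\delta_{\theta_i(t)}$.

\section{Master equation and kinetic hierarchy}
\label{sec_hier}

\subsection{Marginals and the limit hierarchy}

The law $F_N(t)$ of the process solves the master equation $\partial_tF_N=\cL^*F_N$. We take it symmetric and denote its $k$-particle marginal by $F_{N,k}(t)$. A sequence $F_N$ is $f$-chaotic if $F_{N,k}\to f^{\otimes k}$ weakly for every $k$. We recall that $F_{N,k}$ and $\E(\mu^N)^{\otimes k}$ differ by at most $k^2/N$ in total variation. Hence the marginals converge if and only if the law of $\mu^N$ converges to a probability $\pi$ on the compact space $\cP(\T)$ of probability measures. The limits are then $\int\mu^{\otimes k}\pi(d\mu)$, see \cite{Sz}.

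The hierarchy found in \cite{CCDW} is
\begin{equation}
\partial_tF_{[k]}(\theta_1,\dots,\theta_k)=\kappa\sum_{i\le k}\partial^2_{\theta_i}\big[F_{[k+1]}(\theta_1,\dots,\theta_k,\theta_i)\big],\qquad k\ge1 .
\label{hier}
\end{equation}
By the Hewitt--Savage theorem \cite{HS}, any consistent family of symmetric probabilities can be written in a unique way as $F_{[k]}(t)=\int\mu^{\otimes k}\pi_t(d\mu)$. We identify a measure with its density, and set $\|\mu\|_2=\infty$ if it has none. We call the family a \emph{solution on $[0,T]$} if $\pi_t$ is weakly continuous, if
\begin{equation}
\int_0^T\!\!\int\|\mu\|_2^2\,\pi_t(d\mu)\,dt<\infty ,
\label{L2}
\end{equation}
and if (\ref{hier}) holds in the sense of distributions, the bracket being understood as $\int\mu(\theta_i)\prod_{j\le k}\mu(\theta_j)\,\pi_t(d\mu)$.

This includes the solutions considered in \cite{CCDW}. Indeed, let $\phi_n$ be the Fej\'er kernel. Then $\int\|\phi_n*\mu\|_2^2\,d\pi_t\le\|F_{[2]}(t)\|_\infty$, so (\ref{L2}) holds if $F_{[2]}$ is bounded. If moreover $F_{[k+1]}$ is continuous, integrating it against $\phi_n(\theta_i-\theta_{k+1})$ and letting $n\to\infty$ shows that the two meanings of the bracket agree.

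\subsection{The porous medium equation}

For $F_{[k]}=u^{\otimes k}$, the hierarchy reduces to
\begin{equation}
\partial_tu=\kappa\,\partial_\theta^2(u^2).
\label{pme}
\end{equation}
Let $W$ be the Wasserstein distance of order one on $\cP(\T)$. For a signed measure $a$ of total mass zero, let $\|a\|_{-1}=\sup\{\int\varphi\,da:\|\varphi'\|_2\le1\}$. Since $\|\delta_x-\delta_y\|_{-1}^2\le\operatorname{dist}(x,y)$, we have
\begin{equation}
W(\mu,\tilde\mu)\le\|\mu-\tilde\mu\|_{-1}\le W(\mu,\tilde\mu)^{1/2}.
\label{WH}
\end{equation}

Let $\kappa>0$. A smooth positive probability density gives rise to a global smooth solution of (\ref{pme}), which stays between the minimum and the maximum of its initial value \cite{LSU,Vaz}. Two such solutions satisfy
$$\frac12\frac{d}{dt}\|u-\tilde u\|_{-1}^2=-\kappa\int(u-\tilde u)^2(u+\tilde u)\le-\kappa\|u-\tilde u\|_3^3 .$$
So, if the initial values converge weakly to $\mu\in\cP(\T)$, the solutions converge for $\|\cdot\|_{-1}$ uniformly in time, and in $L^3((0,T)\times\T)$ for all $T$. The limit $S_t\mu$ is a weak solution of (\ref{pme}), bounded in $L^3((0,T)\times\T)$ uniformly in $\mu$. The same identity gives
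\begin{equation}
W(S_t\mu,S_t\tilde\mu)\le W(\mu,\tilde\mu)^{1/2},\qquad W(S_t\mu,1)\le e^{-4\pi^2\kappa t}.
\label{contr}
\end{equation}

\section{The rescaled hierarchy and the limit $N\to\infty$}
\label{sec_limit}

\subsection{Assumptions on the kernels}

\begin{hypothesis}
(i) The functions $\gamma$ and $(1+z^2)\eta(z)$ have bounded variation, and $\eta\ge\eta_0>0$ on some interval $[-z_0,z_0]$ with $z_0>0$.

\noindent
(ii) There exist two random variables $V_1,V_2$, not necessarily independent, each with density $\gamma$, such that $(V_1-V_2)/2$ has density $\eta$.
\label{hyp}
\end{hypothesis}

Condition (ii) implies $\kappa=\frac14\E(V_1+V_2)^2\ge0$. We call an even density unimodal if it is nonincreasing on $[0,\infty)$.

\begin{proposition}
Let $\gamma$ and $\eta$ be bounded and unimodal. Hypothesis \ref{hyp} holds in each of the following cases:

(a) $\gamma$ is a dilate of $\eta$ and $\sigma\ge\tau$;

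(b) $\gamma$ is the convolution of $\eta$ with a probability measure;

(c) $\eta$ is supported in $[-b,b]$ and $\gamma(2b)\ge\gamma(0)/2$.
\label{prop_ex}
\end{proposition}

Case (a) is contained in \cite{WW}. Case (c) covers, for instance, a sharp angular cut-off with a large enough Gaussian noise.

\pf{Proof.} Condition (i) follows from $\int z^2|d\eta|=2\int|z|\eta\,dz$. In case (a), $\gamma$ is a mixture of uniform laws on centered intervals $[-R,R]$. Let $X$ be uniform on the unit sphere of $\R^3$ and independent of $R$. For any vector ${\bf e}\neq0$, the variable ${\bf e}\cdot X$ is uniform on $[-|{\bf e}|,|{\bf e}|]$. We take $V_i=R\,{\bf e}_i\cdot X$, with unit vectors such that $|{\bf e}_1-{\bf e}_2|=2\tau/\sigma$. In case (b), we take $V_1=Y+Z$ and $V_2=Y-Z$, where $Z$ has density $\eta$ and $Y$ is independent with the given law.

In case (c), let $\ell(y)=\sup\{v:\gamma(v)>y\}$ and $I_y=[-\ell(y),\ell(\gamma(0)-y)]$. Then $\gamma=\int_0^{\gamma(0)}{\bf 1}_{I_y}\,dy$ almost everywhere, and $|I_y|\ge2b$ for almost every $y$. On the other hand, $\eta$ is a mixture of uniform laws on centered intervals of length at most $2b$. For each pair of intervals, case (a) and a translation provide a coupling. We then mix these couplings. \fin

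The tails of the kernels enter our estimate through
$$\alpha(L)=\int_\R(1+z^2)\min\Big(1,\frac{1+|z|}{L}\Big)\Big(\gamma(z)+\sup_{|s|\le1}\eta(z+s)\Big)dz,\qquad L\ge1 .$$
Under Hypothesis \ref{hyp} (i), $\alpha(L)$ is finite and tends to $0$ as $L\to\infty$. We always have $\alpha(L)\ge1/L$. For bounded unimodal kernels with finite third moments, $\alpha(L)\le C/L$.

\subsection{Convergence and propagation of chaos}

\begin{theorem}
Assume Hypothesis \ref{hyp} and $\sigma>\tau$, and set $\omega=\eps+(N\eps)^{-1}$. There exist $C,\omega_0>0$, depending only on $\gamma$ and $\eta$, such that for $\omega\le\omega_0$ and for every initial configuration,
\begin{equation}
\sup_{t\ge0}\ \E\,W\big(\mu^N_t,S_t\mu^N_0\big)^2\le C\,\alpha\big(\omega^{-1/40}\big)^{1/4}.
\label{main}
\end{equation}
Consequently, if $\eps=\eps_N\to0$ and $N\eps_N\to\infty$, the following hold.

\noindent
(i) If $F_{N,k}(0)\to\int\mu^{\otimes k}\pi_0(d\mu)$ weakly for every $k$, then
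$$F_{N,k}(t)\longrightarrow F_{[k]}(t)=\int(S_t\mu)^{\otimes k}\,\pi_0(d\mu)$$
weakly, uniformly in $t\in[0,\infty)$, and $F_{[k]}$ solves the hierarchy (\ref{hier}).

\noindent
(ii) If $F_N(0)$ is $f_0$-chaotic, with any $f_0\in\cP(\T)$, then $F_N(t)$ is $S_tf_0$-chaotic, uniformly in $t\in[0,\infty)$.

\noindent
(iii) Every sequence of symmetric invariant laws is chaotic, with the uniform density as its limit.
\label{thm_main}
\end{theorem}

The proof is in Appendix \ref{appA}. For Gaussian kernels, the right-hand side of (\ref{main}) is at most $C\omega^{1/160}$. We have not tried to optimize this exponent.

The role of Hypothesis \ref{hyp} (ii) is easiest to see on the kinetic equation, that is, for $N=\infty$ and fixed $\eps$. For a positive solution $f$, set $G(m)=\exp(2\E\log f(m+\eps V))$ and $P(m,z)=f(m+\eps z)f(m-\eps z)$, and ignore the truncation of the kernels. The derivative of $\int f\log f$ is a positive multiple of
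$$\iint\eta\,P\log\frac GP\,dm\,dz\le\int G\,dm-\iint\eta\,P\,dm\,dz .$$
Now $G$ only involves the law of each noise variable separately. We may therefore replace the independent noises by $V_1$ and $V_2$. Jensen's inequality gives $G(m)\le\E f(m+\eps V_1)f(m+\eps V_2)$, and the integral of this bound is exactly $\iint\eta P$.

\subsection{Solutions of the limit hierarchy}

The next result involves the kernels only through $\kappa$.

\begin{theorem}
(i) If $\sigma>\tau$, then for every $\pi_0$ the hierarchy (\ref{hier}) has exactly one solution, namely $F_{[k]}(t)=\int(S_t\mu)^{\otimes k}\pi_0(d\mu)$.

\noindent
(ii) If $\sigma\ne\tau$, the only stationary solution is $F_{[k]}=1$, $k\ge1$.

\noindent
(iii) Let $\sigma<\tau$ and let $f_0$ be a continuous positive probability density. If (\ref{hier}) has a solution on some $[0,T]$, $T>0$, with $F_{[k]}(0)=f_0^{\otimes k}$, then $f_0\in C^\infty$.
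\label{thm_hier}
\end{theorem}

The proof is in Appendix \ref{appB}. Part (ii) answers the uniqueness question of \cite[section 4.2]{CCDW}.

\subsection{Limits of validity}

\begin{proposition}
In each of the following cases, there are chaotic initial laws whose marginals do not converge to a solution of (\ref{hier}) on any interval $[0,T]$, $T>0$:

(a) $\sigma<\tau$, for all kernels and all $\eps_N\to0$;

(b) $\liminf N\eps_N<\infty$, for some kernels satisfying Hypothesis \ref{hyp} with $\sigma>\tau$;

(c) $\eta$ vanishes near $0$, for all $\gamma$ and all $\eps_N\to0$.
\label{prop_sharp}
\end{proposition}

\pf{Proof.} For (a), take $F_N(0)=f_0^{\otimes N}$ with a positive $f_0\in C^3\setminus C^\infty$, and apply Theorem \ref{thm_hier} (iii). For (b), choose $b>0$ such that $4bN\eps_N<1$ along a subsequence. Let $\eta$ and $\gamma$ be uniform on $[-b,b]$ and $[-2b,2b]$. Place the particles at the points $j/(2N)$, $1\le j\le N$, in random order. Along the subsequence no collision ever occurs, so the limit is stationary and not uniform. By Theorem \ref{thm_hier} (ii) it is not a solution. For (c), place all the particles at $0$. They never move, and (\ref{L2}) fails. \fin

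In case (a), the initial marginals are bounded in $C^3$, and yet the assumptions of \cite[Theorem 4.1]{CCDW} fail on every time interval.

\begin{remark}
We do not expect that Hypothesis \ref{hyp} (ii) can simply be replaced by $\sigma>\tau$. In the kinetic equation linearized at $f=1$, the mode $e^{i\xi\theta/\eps}$ has a growth rate proportional to $2\hat\gamma(\xi)\hat\eta(\xi)-1-\hat\eta(2\xi)$, if truncations are ignored. Take $\eta={\mathcal N}(0,1)$ and $\gamma=(1-s){\mathcal N}(0,s)+s\,{\mathcal N}(0,2/s)$. Then $\sigma>\tau$, but as $s\to0$ the rate at $\xi=1$ tends to $2e^{-1/2}-1-e^{-2}>0$. We have not proved that this instability changes the limit.
\label{rem_unst}
\end{remark}

\section{Conclusion}
\label{sec_concl}

For kernels of a common bounded unimodal shape with $\sigma\ne\tau$, and for $\eps\to0$, $N\eps\to\infty$, the hierarchy of \cite{CCDW} describes the BDG process for all initial data if and only if $\sigma>\tau$. In that case the process stays chaotic on every time scale, unlike the CL process.

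Several questions are not settled here. We do not treat $\sigma=\tau$, where the hierarchy is trivial. For $\sigma<\tau$, we show that the hierarchy fails, but we do not identify the true limit, and we do not prove the loss of chaos seen in the simulations of \cite{CCDW}. For kernels of different shapes, the exact condition for convergence is unknown, as is the optimal rate in (\ref{main}).

\appendix

\section{Limit $N\to\infty$ in the rescaled BDG dynamics}
\label{appA}

Throughout this appendix, Hypothesis \ref{hyp} holds and $\omega$ is small. The positive constants $c$ and $C$, and the required smallness of $\omega$, depend only on $\gamma$ and $\eta$. We note that $c_N=1+O(\omega)$ and $\gamma_\eps\le2\gamma$.

\subsection{Preliminaries}

We fix a configuration, with empirical measure $\mu$. For a function $\chi$ on $\R$, we define
$$\chi^\eps(\theta)=\frac1{2\eps}\sum_{l\in\Z}\chi\Big(\frac{\theta+l}{2\eps}\Big),\qquad
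\langle\chi\rangle=\int(\chi^\eps*\mu)\,d\mu .$$
The sum $\frac1{2N^2\eps}\sum_{i,j}\chi(z_{ij})$ is at most $\langle\chi\rangle$ if $\chi\ge0$. It equals $\langle\chi\rangle$ if $\chi$ is supported in $|z|<1/(4\eps)$. For even $\chi$, we have $\|\chi^\eps*\mu\|_2^2=\langle\chi*\chi\rangle$.

Let $\hat\chi(\xi)=\int\chi(z)e^{-i\xi z}dz$ and $\xi_n=4\pi\eps n$. The Fourier coefficients of $\chi^\eps$ are $\hat\chi(\xi_n)$. When $\chi^\eps$ is continuous and these are summable,
\begin{equation}
\langle\chi\rangle=\sum_{n\in\Z}\hat\chi(\xi_n)\,|\hat\mu(n)|^2 .
\label{fourier}
\end{equation}
We use the triangle functions $\Lambda_s(z)=(1-|z|/s)_+$, for which $\hat\Lambda_s(\xi)=4\sin^2(s\xi/2)/(s\xi^2)$. The two basic quantities are
$$Q=\langle\Lambda_1\rangle\ge1,\qquad D=\sum_{n\ne0}\min(\xi_n^2,\xi_n^{-2})\,|\hat\mu(n)|^2 .$$
The first is the squared $L^2$ norm of the density averaged at scale $\eps$. The second measures the distance to local equilibrium. Since $\hat\Lambda_s\le\min(s,4/(s\xi^2))$, and $\hat\Lambda_1\ge1/2$ on $[-1,1]$, we have
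\begin{equation}
\langle\Lambda_s\rangle\le2sQ+4D/s .
\label{small}
\end{equation}

We write $\Var\chi$ for the pointwise total variation of $\chi$, and $\osc_s\chi(z)$ for its oscillation on $[z-s,z+s]$. We recall that $\int\osc_s\chi\le2s\Var\chi$.

\begin{lemma}
For all $s>0$,
\begin{align}
\langle|\chi|\rangle&\le2Q\int\sup_{|y|\le1}|\chi(z+y)|\,dz\le2Q\,\big(\|\chi\|_1+2\Var\chi\big),\label{count1}\\
\langle\osc_s\chi\rangle&\le6\,\langle\Lambda_s\rangle\Var\chi .\label{count2}
\end{align}
\end{lemma}

\pf{Proof.} As $\hat\Lambda_s\ge0$, (\ref{fourier}) gives $\langle\Lambda_s(\cdot-y)\rangle\le\langle\Lambda_s\rangle$ for all $y$. Hence $\langle{\bf 1}_I\rangle\le2\langle\Lambda_s\rangle$ for any interval $I$ of length $s$, and
$$\langle|\chi|\rangle\le2\langle\Lambda_s\rangle\sum_{l\in\Z}\ \sup_{[ls,(l+1)s]}|\chi| .$$
The choice $s=1$ gives (\ref{count1}). To get (\ref{count2}), we apply the inequality to $\osc_s\chi$. The $l$-th term is then at most the variation of $\chi$ on $[(l-1)s,(l+2)s]$. \fin

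\subsection{An H-theorem for the particle system}

\begin{proposition}
There is a function $\Psi$ on $\T^N$ such that, at every configuration,
$$0\le\Psi\le C\eps,\qquad \cL\Psi\le-D+C\omega^{1/5}Q .$$
\label{prop_H}
\end{proposition}

\pf{Proof.} Choose $r\in[\omega^{1/2},2\omega^{1/2}]$ such that $h=r\eps$ is the inverse of an integer. Then $\eps\le r$ and $1/(Nh)\le r$. Divide $\T$ into half-open cells $I$ of length $h$, and let $N_I$ be the number of particles in $I$. We set
$${\mathcal H}=\frac1N\sum_I\log(N_I!),\qquad w=\frac{N_I+2}{Nh}\ \text{ on } I,\qquad G(m)=\exp\big(2\,\E\log w(m+\eps V)\big).$$
For a function $\chi$ on $\R$, let $\chi^+(z)$ and $\chi^-(z)$ be its supremum and infimum on $[z-r,z+r]$. Similarly, let $G^+(m)=\sup_{|s|\le r}G(m+\eps s)$.

\medskip\noindent\emph{Step 1: one collision.}
We remove the two colliding particles one after the other, and then insert them at their new positions. Let $N_I$ refer to the configuration before the collision. An insertion in $I$ increases $N{\mathcal H}$ by at most $\log(N_I+2)$. A removal from $I$ decreases it by at least
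$$\log\max(1,N_I-1)\ge\log(N_I+2)-\frac{12}{N_I+2}.$$
Therefore
\begin{equation}
N\,\E\big[{\mathcal H}(\Theta^{ij})-{\mathcal H}(\Theta)\big]\le\log\frac{G(m_{ij})}{w(\theta_i)w(\theta_j)}+\frac{12r}{w(\theta_i)}+\frac{12r}{w(\theta_j)} .
\label{onecoll}
\end{equation}

\noindent\emph{Step 2: summation over the pairs.}
The function $\chi_0=\int_0^{z_0/2}(4b\Lambda_b-2b\Lambda_{2b})\,db$ is even, Lipschitz and supported in $[-z_0,z_0]$. It has integral zero, and
$$\hat\chi_0(\xi)=\frac{16}{\xi^2}\int_0^{z_0/2}\sin^4(b\xi/2)\,db\ge c\min(\xi^2,\xi^{-2}).$$
Thus $\langle\chi_0\rangle\ge cD$. Let $B=12\Var(\eta)/\eta_0$, and define
$$\psi=\sqrt r\,\chi_0/\eta+B\,{\bf 1}_{[-r,r]}\ \text{ on }[-z_0,z_0],\qquad\psi=0\ \text{ elsewhere}.$$
We have $\eta e^\psi\le\eta+\sqrt r\chi_0+Cr{\bf 1}_{[-z_0,z_0]}+C{\bf 1}_{[-r,r]}$. The right-hand side has variation at most $C$ and integral at most $1+Cr$. So $\int(\eta e^\psi)^+\le1+Cr$.

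We insert (\ref{onecoll}) in (\ref{gen}), and use $\log x\le-1-\psi(z_{ij})+e^{\psi(z_{ij})}x$. Put $A=\frac1{2N^2\eps}\sum_{i,j}\eta(z_{ij})$, which is at most $CQ$, and $\nu=\mu/w$. Adding the terms $i=j$ costs at most $C/(N\eps)\le Cr$. Extending $\nu$ and $G$ periodically to $\R$, we get
\begin{align*}
\frac{\eps^2}{c_N}\cL{\mathcal H}\le{}&-A-\sqrt r\,\langle\chi_0\rangle-B\eta_0\langle\Lambda_r\rangle+Cr+24r\int(\eta^\eps*\nu)\,d\mu\\
&+\frac1{2\eps}\int_{[0,1)\times\R}(\eta e^\psi)\Big(\frac{\theta-\theta'}{2\eps}\Big)\,G\Big(\frac{\theta+\theta'}2\Big)\,\nu(d\theta)\,\nu(d\theta').
\end{align*}
The measure $\nu$ gives mass at most $h$ to each cell. Moving $\theta$ and $\theta'$ inside their cells changes $(\theta-\theta')/(2\eps)$ by at most $r$, and $(\theta+\theta')/2$ by at most $r\eps$. So we obtain upper bounds on replacing $\nu$ by the Lebesgue measure and the functions $\eta$, $\eta e^\psi$, $G$ by $\eta^+$, $(\eta e^\psi)^+$, $G^+$. This gives $\eta^\eps*\nu\le\int\eta^+\le C$, and bounds the last line by $\int(\eta e^\psi)^+\int_\T G^+$. Hence
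\begin{equation}
\frac{\eps^2}{c_N}\cL{\mathcal H}\le-A-c\sqrt r\,D-12\Var(\eta)\langle\Lambda_r\rangle+(1+Cr)\int_\T G^++Cr .
\label{step2}
\end{equation}

\noindent\emph{Step 3: use of the coupling.}
Let $q(v)={\bf 1}_{|v|\le1/(8\eps)}\gamma^-(v)/\gamma(v)$, with $q=0$ where $\gamma=0$. Then $0\le q\le1$ and
$$\int(1-q)\gamma\le2r\Var\gamma+64\sigma^2\eps^2.$$
So $\E\,q(V_1)q(V_2)\ge1-p$, where $p=Cr$ for a fixed constant $C$. We multiply the law of $(V_1,V_2)$ by $q(v_1)q(v_2)$ and by a constant not larger than one, to obtain a measure $\Pi$ of mass exactly $1-p$. Its marginal densities $\gamma_1,\gamma_2$ are at most $q\gamma$. For $|s|\le r$ we have $q\gamma\le\gamma_\eps(\cdot-s)$, so the function $\gamma_3=2\gamma_\eps(\cdot-s)-\gamma_1-\gamma_2$ satisfies $0\le\gamma_3\le4\gamma^+$ and $\int\gamma_3=2p$. Define
$$X(m)=\int w(m+\eps v_1)\,w(m+\eps v_2)\,d\Pi,\qquad Y(m)=\int\gamma^+(v)\,w(m+\eps v)\,dv .$$
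By Jensen's inequality,
\begin{align*}
\log G(m+\eps s)&=\int\log\big(w(m+\eps v_1)w(m+\eps v_2)\big)\,d\Pi+\int\gamma_3(v)\log w(m+\eps v)\,dv\\
&\le(1-p)\log\frac{X(m)}{1-p}+2p\log\frac{2Y(m)}p .
\end{align*}
The arithmetic-geometric mean inequality then yields
\begin{equation}
G^+\le(2/p)^{2p}\,(X+pY^2).
\label{Gplus}
\end{equation}

We write $w=w_0+2/(Nh)$. The probability density $w_0$ is obtained by spreading each particle uniformly over its cell. Let $\tilde\eta=\eta{\bf 1}_{|z|\le1/(8\eps)}$. By Hypothesis \ref{hyp} (ii), the image of $\Pi$ under $(v_1-v_2)/2$ is at most $\tilde\eta\,dz$. Therefore
\begin{align*}
\int_\T X&\le\iint\tilde\eta^\eps(\theta-\theta')\,w_0(\theta)\,w_0(\theta')\,d\theta\,d\theta'+Cr\le\langle\tilde\eta^+\rangle+Cr\\
&\le A+\langle\osc_r\eta\rangle+Cr\le A+6\Var(\eta)\langle\Lambda_r\rangle+Cr .
\end{align*}
Here we used that $\tilde\eta^+$ is supported in $|z|<1/(4\eps)$, and (\ref{count2}). Similarly, $Y\le g^\eps*\mu+Cr$ with $g(z)=2(\gamma^+)^+(2z)$. The integral and the variation of $g$ are at most $C$. So (\ref{count1}) gives $\int Y^2\le2\langle g*g\rangle+C\le CQ$.

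\medskip\noindent\emph{Step 4: conclusion.}
We insert these bounds and (\ref{Gplus}) in (\ref{step2}). Since
$$(1+Cr)(2/p)^{2p}\le1+Cr\log(1/r)\le2,$$
the terms in $\langle\Lambda_r\rangle$ have a nonpositive sum, and those in $A$ add up to at most $Cr\log(1/r)Q$. Thus
$$\frac{\eps^2}{c_N}\cL{\mathcal H}\le-c\sqrt r\,D+Cr\log(1/r)\,Q .$$
We take $\Psi=\eps^2({\mathcal H}-\min{\mathcal H})/(c\,c_N\sqrt r)$, and note that $\sqrt r\log(1/r)\le C\omega^{1/5}$. Finally, $1\le N!/\prod_IN_I!\le h^{-N}$, so the oscillation of ${\mathcal H}$ is at most $\log(1/h)\le2\log(1/\eps)$. As $\sqrt r\ge\eps^{1/4}$, we get $\Psi\le C\eps$. \fin

\subsection{Closure of the equation for the density}

Let $1\le L\le\omega^{-1/2}$, so that $L<1/(4\eps)$ and $\omega\le1/L\le\alpha(L)$. We set $\zeta=\Lambda_L/L$ and define the continuous probability density
$$\rho=\zeta^\eps*\mu .$$
For $|\xi|\le1/L$ we have $\hat\zeta(\xi)\ge1/2$. For $|\xi|\ge1/L$ we have $\hat\Lambda_1(\xi)\le4L^2\min(\xi^2,\xi^{-2})$. Together with (\ref{count1}), this gives
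\begin{equation}
Q\le4\|\rho\|_2^2+4L^2D,\qquad\|\rho\|_2^2\le CQ .
\label{Qrho}
\end{equation}

\begin{proposition}
For every fixed $\varphi\in C^{1,1}(\T)$, at every configuration,
$$\Big|\cL\int\rho\,\varphi-\kappa\int\rho^2\varphi''\Big|\le C\,\|\varphi''\|_\infty\big(\alpha(L)\,Q+L^7D\big).$$
\label{prop_close}
\end{proposition}

\pf{Proof.} We may assume $\|\varphi''\|_\infty=1$. We have $\int\rho\varphi=\int f\,d\mu$ with $f=\zeta^\eps*\varphi$. The function $g=f''$ satisfies $|g|\le1$ and $|g'|\le1/(L\eps)$. By Taylor's formula,
$$f(m+\eps v)+f(m-\eps v)-2f(m)=\eps^2v^2\big(g(m)+O(\min(1,|v|/L))\big).$$
The variable $V$ is symmetric, and $|\E V^2-\sigma^2|\le C\alpha(L)$. Hence, with $z=z_{ij}$,
\begin{align*}
\frac{2\E f(m_{ij}+\eps V)-f(\theta_i)-f(\theta_j)}{\eps^2}={}&(\sigma^2-z^2){\bf 1}_{|z|\le L}\,g(\theta_i)\\
&+O\big(\alpha(L)+(1+z^2)\min(1,|z|/L)\big).
\end{align*}
Let $K=(\sigma^2-z^2)\eta{\bf 1}_{|z|\le L}$ and $\kappa_L=\int K$. Then $\|K\|_1+\Var K\le C$ and $|\kappa_L-\kappa|\le C\alpha(L)$. We insert the expansion in (\ref{gen}) and sum the remainders with (\ref{count1}). Replacing $c_N$ by $1$ and adding the terms $i=j$ cost $O(\omega Q)$. We obtain
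\begin{equation}
\cL\int\rho\,\varphi=\int g\,(K^\eps*\mu)\,d\mu+O(\alpha(L)Q).
\label{taylor}
\end{equation}

Next, let $\tilde K=K*(L\Lambda_{1/L})$ and $R=\tilde K^\eps*\mu$. We have $|K-\tilde K|\le\osc_{1/L}K$. By (\ref{count2}) and (\ref{small}), replacing $K^\eps*\mu$ by $R$ in (\ref{taylor}) costs at most $C(Q/L+LD)$. The function $\tilde K-\kappa_L\zeta$ has integral zero and is supported in $[-2L,2L]$. Its $L^1$ norm and its variation are at most $C$. So its Fourier transform is bounded by $C\min(L|\xi|,|\xi|^{-1})$. The Fourier transform of $\tilde K$ is bounded by $C\min(1,L^2\xi^{-2})$. It follows that
$$\|R-\kappa_L\rho\|_2\le CL\sqrt D,\qquad\eps\|R'\|_2\le CL^2\sqrt D .$$
Since $g=\zeta^\eps*\varphi''$, the second bound and (\ref{count1}) give
\begin{align*}
\Big|\int gR\,d\mu-\int\varphi''R\,\rho\Big|&\le\iint\zeta^\eps(\theta-y)\,|R(\theta)-R(y)|\,dy\,\mu(d\theta)\\
&\le\int\!\!\int_{|y-\theta|\le2L\eps}|R'(y)|\,dy\,\mu(d\theta)\\
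&\le2\eps\,\|R'\|_2\,\big\|({\bf 1}_{[-L,L]})^\eps*\mu\big\|_2\le CL^3\sqrt{DQ}.
\end{align*}
The first bound and (\ref{Qrho}) give
$$\Big|\int\varphi''R\rho-\kappa\int\varphi''\rho^2\Big|\le CL\sqrt{DQ}+C\alpha(L)Q.$$
We conclude with $2L^3\sqrt{DQ}\le Q/L+L^7D$. \fin

\subsection{A truncated $H^{-1}$ distance}

Proposition \ref{prop_close} requires test functions with a bounded second derivative. The one associated with $\|\rho-u\|_{-1}^2$ has second derivative proportional to $\rho-u$, on which we have no uniform bound. We therefore constrain the dual formula for this norm. For $M\ge4$ and a signed measure $a$ of total mass zero, let
$$J_M(a)=\sup\Big\{\int\varphi\,da-\frac12\|\varphi'\|_2^2\ :\ \varphi\in C^{1,1}(\T),\ \varphi''\ge-M\Big\}.$$

\begin{lemma}
(i) For $\mu,\tilde\mu\in\cP(\T)$,
$$\tfrac15W(\mu,\tilde\mu)^2\le J_M(\mu-\tilde\mu)\le\tfrac12\|\mu-\tilde\mu\|_{-1}^2,$$
and $J_M(\mu-\tilde\mu)$ is a weakly continuous function of $\mu$.

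\noindent
(ii) If $a$ is a continuous function, the supremum is attained at some $\varphi_a$. For every continuous $b$ of mean zero, $\|\varphi_{a+b}'-\varphi_a'\|_2\le\|b\|_{-1}$ and
\begin{equation}
0\le J_M(a+b)-J_M(a)-\int b\,\varphi_a\le\tfrac12\|b\|_{-1}^2 .
\label{smooth}
\end{equation}

\noindent
(iii) Let $\rho,u$ be continuous probability densities with $u\le M/4$, and let $a=\rho-u$. Then $|\varphi_a''|\le M$ and
$$\int\varphi_a''\,(\rho^2-u^2)\le-(\min u)\,\|a\|_2^2 .$$
\label{lem_J}
\end{lemma}

\pf{Proof.} (i) The upper bound follows by dropping the constraint. Admissible functions satisfy $|\varphi'|\le M$, which gives the continuity. Let $f$ be periodic and $1$-Lipschitz, and let $\varphi=f*\Lambda_s$. Then $|\varphi'|\le s$, $|\varphi''|\le2$ and $|\varphi-sf|\le s^2/3$. By Kantorovich duality, $J_M(\mu-\tilde\mu)\ge sW(\mu,\tilde\mu)-\frac76s^2$. We optimize in $s$.

(ii) Let $U$ be periodic with $-U''=a$. Let $P(x)=U(x)+Mx^2/2$ on $\R$, and let $\bar P$ be its convex envelope. As $P(x+1)-P(x)$ is affine, $\varphi_a=\bar P-Mx^2/2$ is periodic. We have $\varphi_a\le U$, with equality at a minimum point of $P$. So the components of the periodic open set $\Omega=\{\varphi_a<U\}$ are bounded intervals, and $\bar P$ is affine on each of them. At a point outside $\Omega$, $\bar P$ lies between a supporting line and $P$, so $\bar P'=P'$ there. It follows that $\bar P'$ is Lipschitz, that $\varphi_a$ is admissible, and that
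\begin{equation}
-\varphi_a''=M\ \text{ on }\Omega,\qquad-\varphi_a''=a\le M\ \text{ a.e. outside }\Omega .
\label{obst}
\end{equation}
For any admissible $\varphi$,
$$\int_\T(U-\varphi_a)'(\varphi-\varphi_a)'=-\int_\T(U-\varphi_a)(\varphi''+M)\le0 .$$
Thus $\varphi_a'$ is the $L^2$ projection of $U'$ on a fixed convex set, which gives the Lipschitz bound. Expanding the square, we also get
$$\int a\varphi-\tfrac12\|\varphi'\|_2^2\le\int a\varphi_a-\tfrac12\|\varphi_a'\|_2^2-\tfrac12\|\varphi'-\varphi_a'\|_2^2 .$$
So $\varphi_a$ is a maximizer. Adding $\int b\varphi\le\int b\varphi_a+\|b\|_{-1}\|\varphi'-\varphi_a'\|_2$ proves the upper bound in (\ref{smooth}). The lower bound follows by testing $J_M(a+b)$ with $\varphi_a$.

(iii) Since $a\ge-M$, (\ref{obst}) gives $|\varphi_a''|\le M$. We now view $\Omega$ as a subset of $\T$. Outside $\Omega$, we have $-\varphi_a''(\rho^2-u^2)=a^2(\rho+u)\ge(\min u)a^2$. Both $a$ and $\varphi_a''$ have mean zero, so (\ref{obst}) implies $\int_\Omega a=M|\Omega|$. Hence $\int_\Omega a^2\ge M^2|\Omega|$. Using $\rho^2-u^2=a^2+2ua\ge a^2/2-M^2/8$, we find
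$$-\int_\Omega\varphi_a''(\rho^2-u^2)\ge\frac{3M}8\int_\Omega a^2\ge\int_\Omega a^2 .$$
This suffices because $\min u\le1$. \fin

\subsection{Proof of Theorem \ref{thm_main}}

We fix the initial configuration, and choose
$$L=\omega^{-1/40},\qquad\delta=\alpha(L)^{1/4}.$$
Then $\delta$ is small and $L^7\omega^{1/5}=1/L\le\delta^4$. Let $\tilde u$ be the convolution of $\mu_0^N$ with a standard smooth mollifier supported in $[-\delta,\delta]$. Let $u$ be the solution of (\ref{pme}) with $u(0)=(1-\delta)\tilde u+\delta$. With $M=4\max u(0)$, we have
$$\delta\le u\le M/4\le C/\delta,\qquad W(u(0),\mu_0^N)\le2\delta .$$

We set $a=\rho-u(t)$ and ${\mathcal E}(t,\Theta)=J_M(a)$. By (\ref{smooth}), $\partial_t{\mathcal E}=-\kappa\int\varphi_a''u^2$. A collision of the pair $(i,j)$ changes $\rho$ by a function $b$ with
$$\|b\|_{-1}^2\le\frac{2\eps}{N^2}\big(|V|+|V'|+2|z_{ij}|\big).$$
We bound the jump of ${\mathcal E}$ by (\ref{smooth}), where $\varphi_a$ is evaluated before the collision. By (\ref{gen}) and (\ref{count1}), the quadratic term contributes at most
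$$\frac C{N\eps}\big\langle(1+|z|)\eta\big\rangle\le C\omega Q$$
to $\cL{\mathcal E}$. To the linear term we apply Proposition \ref{prop_close} with $\varphi=\varphi_a$, and then Lemma \ref{lem_J} (iii). For some constant $C_1$, this gives
$$(\partial_t+\cL){\mathcal E}\le-\kappa\delta\|a\|_2^2+C_1\delta^{-1}\big(\delta^4Q+L^7D\big).$$

The term in $D$ is compensated by the entropy. Let ${\mathcal F}={\mathcal E}+(C_1+1)\delta^{-1}L^7\Psi$. By Proposition \ref{prop_H}, we have $0\le{\mathcal F}-{\mathcal E}\le C\delta^3$ and
$$(\partial_t+\cL){\mathcal F}\le-\kappa\delta\|a\|_2^2-\delta^{-1}L^7D+C\delta^3Q .$$
By (\ref{Qrho}) and $\|u\|_2^2\le\max u$, we have $Q\le8\|a\|_2^2+C/\delta+4L^2D$. Moreover ${\mathcal E}\le\frac12\|a\|_2^2$. Since $\kappa>0$ and $\delta$ is small, we conclude that
$$(\partial_t+\cL){\mathcal F}\le-\frac{\kappa\delta}2\|a\|_2^2+C\delta^2\le-\kappa\delta\,{\mathcal F}+C\delta^2 .$$
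For fixed $N$ and $\eps$, the jump rates, ${\mathcal F}$ and $\partial_t{\mathcal F}$ are bounded. So Dynkin's formula and Gronwall's lemma give $\E{\mathcal F}(t)\le{\mathcal F}(0)+C\delta$ for all $t\ge0$.

We have $W(\rho,\mu)\le2L\eps\le\delta$ at every configuration. By Lemma \ref{lem_J} (i) and (\ref{WH}), it follows that ${\mathcal F}(0)\le C\delta$, and then that $\E\,W(\mu_t^N,u(t))^2\le C\delta$. Finally, (\ref{contr}) gives $W(u(t),S_t\mu_0^N)^2\le2\delta$. This proves (\ref{main}).

By conditioning, (\ref{main}) also holds for random initial data. To prove (i), let $\Phi$ be a Lipschitz function on $\T^k$. By (\ref{main}),
$$\int\Phi\,dF_{N,k}(t)-\E\int\Phi\,d(S_t\mu_0^N)^{\otimes k}\longrightarrow0$$
uniformly in $t$. The law of $\mu_0^N$ tends to $\pi_0$. By (\ref{contr}), the functions $\mu\mapsto\int\Phi\,d(S_t\mu)^{\otimes k}$, $t\ge0$, are bounded and equicontinuous on $\cP(\T)$. So their expectations converge uniformly in $t$. The limit solves (\ref{hier}) by Theorem \ref{thm_hier} (i). Statement (ii) is the case $\pi_0=\delta_{f_0}$. For (iii), we start the process from an invariant law. Then, for all $t$,
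$$\E\,W(\mu_0^N,1)=\E\,W(\mu_t^N,1)\le C\sqrt\delta+e^{-4\pi^2\kappa t}.$$
We let $t\to\infty$, and then $N\to\infty$. \fin

\section{Solutions of the limit hierarchy}
\label{appB}

\noindent{\bf Proof of Theorem \ref{thm_hier}.} We treat the hierarchy as an equation for $\pi_t$, as Spohn did for the Vlasov hierarchy \cite{Spohn}.

(i) The given formula defines a solution, because $S_t\mu$ is a weak solution of (\ref{pme}), bounded in $L^3((0,T)\times\T)$ uniformly in $\mu$. Conversely, let $\pi_t$ correspond to a solution. Testing (\ref{hier}) with tensor products of trigonometric functions gives, in time-integrated form,
\begin{equation}
\frac d{dt}\int P\,d\pi_t=\int\Big(\partial_tP+\kappa\int_\T\mu^2\,\partial_\theta^2\frac{\delta P}{\delta\mu}\,d\theta\Big)\,\pi_t(d\mu)
\label{liouv}
\end{equation}
for every polynomial $P(t,\mu)$ in $t$ and finitely many real Fourier coefficients of $\mu$. By (\ref{L2}) and polynomial approximation in $C^1$ on compact sets, (\ref{liouv}) extends to all $C^1$ functions of these variables.

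Let $u_1,\dots,u_l$ be smooth positive solutions of (\ref{pme}) of mass one, and let $M=4\max_j\max u_j(0)$. Let $\beta:\R\to[0,1]$ be smooth and nondecreasing, with bounded derivative. With the Fej\'er kernel $\phi_n$, we take
$$P(t,\mu)=\prod_{j\le l}\beta\big(J_M(a_j)\big),\qquad a_j=\phi_n*\mu-u_j(t).$$
This function is $C^1$ by Lemma \ref{lem_J} (ii). The integrand in (\ref{liouv}) is a combination, with nonnegative coefficients bounded uniformly in $n$, of the quantities
$$\int\varphi_{a_j}''\big(\phi_n*(\mu^2)-u_j^2\big)\le M\,\big\|\phi_n*(\mu^2)-(\phi_n*\mu)^2\big\|_1 .$$
The inequality follows from Lemma \ref{lem_J} (iii). The last norm is at most $2\|\mu\|_2^2$, and it tends to $0$ for $\mu\in L^2$. By dominated convergence and Lemma \ref{lem_J} (i), the function
$$I(t)=\int\prod_{j\le l}\beta\big(J_M(\mu-u_j(t))\big)\,\pi_t(d\mu)$$
is nonincreasing.

Let ${\mathcal K}\subset\cP(\T)$ be closed and nonempty, and let $\delta>0$. Distances refer to $W$. We choose the $u_j(0)$ within distance $\delta$ of ${\mathcal K}$, in such a way that the balls of radius $\delta$ around them cover ${\mathcal K}$. We take $\beta=0$ on $[0,\delta]$ and $\beta=1$ on $[2\delta,\infty)$. By Lemma \ref{lem_J} (i) and (\ref{WH}), $I(0)\le1-\pi_0({\mathcal K})$. By (\ref{contr}), each $u_j(t)$ is within distance $\sqrt\delta$ of the compact set $S_t{\mathcal K}$. So the product in $I(t)$ equals one whenever $\mu$ is at distance more than $5\sqrt\delta$ from $S_t{\mathcal K}$. Letting $\delta\to0$, we get $\pi_t(S_t{\mathcal K})\ge\pi_0({\mathcal K})$.

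In particular, $\pi_t({\mathcal C})\ge\pi_0(S_t^{-1}{\mathcal C})$ for every closed set ${\mathcal C}$, and hence for every Borel set. Both sides are probability measures in ${\mathcal C}$, so they are equal.

\medskip
(ii) A stationary solution for $\kappa$ is also one for $-\kappa$, so we may assume $\kappa>0$. By (i), its measure $\pi$ is invariant under $S_t$. Letting $t\to\infty$ in (\ref{contr}) shows that $\pi$ is concentrated on the uniform density.

\medskip
(iii) The family $\pi_{T-t}$ gives a solution of the hierarchy with coefficient $|\kappa|$. Let $S_t$ now refer to this coefficient. By (i), $f_0=S_T\mu$ for some $\mu\in\cP(\T)$. Let $u^n$ be smooth positive solutions whose initial values tend to $\mu$. We use the estimate of Aronson and B\'enilan \cite{AB}. The function $y=(u^n)''$ solves
$$\partial_ty=|\kappa|\,\big(2u^ny''+8(u^n)'y'+6y^2\big),$$
so $y\ge-1/(6|\kappa|t)$ by the maximum principle. By periodicity, $|(u^n)'|\le1/(6|\kappa|t)$. Hence $u^n$ converges uniformly on $[T/2,T]\times\T$ to a continuous function, which equals $f_0>0$ at time $T$. Consequently, for some $s>0$ and all large $n$, the $u^n$ lie between two fixed positive constants on $[T-s,T]\times\T$. The equation is uniformly parabolic there. The interior H\"older and Schauder estimates \cite{LSU} then bound every derivative of $u^n(T)$ uniformly in $n$. Thus $f_0\in C^\infty$. \fin

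\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{AB} D. G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, C. R. Acad. Sci. Paris S\'er. A 288 (1979), 103--105.

\bibitem{BB} G. Basile, D. Benedetto, Entropy dissipation inequality for general binary collision models, arXiv:2512.13516.

\bibitem{BDG} E. Bertin, M. Droz, G. Gr\'egoire, Boltzmann and hydrodynamic description for self-propelled particles, Phys. Rev. E 74 (2006), 022101.

\bibitem{CCDW2} E. Carlen, M. C. Carvalho, P. Degond, B. Wennberg, A Boltzmann model for rod alignment and schooling fish, Nonlinearity 28 (2015), 1783--1803.

\bibitem{CCDW} E. Carlen, R. Chatelin, P. Degond, B. Wennberg, Kinetic hierarchy and propagation of chaos in biological swarm models, Physica D 260 (2013), 90--111; arXiv:1110.1655.

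\bibitem{CDW} E. Carlen, P. Degond, B. Wennberg, Kinetic limits for pair-interaction driven master equations and biological swarm models, Math. Models Methods Appl. Sci. 23 (2013), 1339--1376.

\bibitem{DFR} P. Degond, A. Frouvelle, G. Raoul, Local stability of perfect alignment for a spatially homogeneous kinetic model, J. Stat. Phys. 157 (2014), 84--112.

\bibitem{Einav} A. Einav, The emergence of order in many element systems, arXiv:2309.01187.

\bibitem{EJ} A. Einav, Y. Jiang, A notion of partial order in the Choose the Leader model, arXiv:2508.02579.

\bibitem{FS} T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, Comm. Math. Phys. 185 (1997), 1--36.

\bibitem{GH} B. Gess, D. Heydecker, A rescaled zero-range process for the porous medium equation: hydrodynamic limit, large deviations and gradient flow, arXiv:2303.11289.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, Comm. Math. Phys. 118 (1988), 31--59.

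\bibitem{HS} E. Hewitt, L. J. Savage, Symmetric measures on Cartesian products, Trans. Amer. Math. Soc. 80 (1955), 470--501.

\bibitem{KP} I. Kim, S. Park, Convergence of particle systems to the porous medium equation in the full moderate interaction regime, arXiv:2612.15945.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{Oel} K. Oelschl\"ager, Large systems of interacting particles and the porous medium equation, J. Differential Equations 88 (1990), 294--346.

\bibitem{Spohn} H. Spohn, On the Vlasov hierarchy, Math. Methods Appl. Sci. 3 (1981), 445--455.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Vaz} J. L. V\'azquez, The Porous Medium Equation: Mathematical Theory, Oxford University Press, 2007.

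\bibitem{WW} B. Wang, R. Wang, Joint mixability, Math. Oper. Res. 41 (2016), 808--826.

\end{thebibliography}

\end{document}
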